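\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{A Short Proof of the Phase Transition for\\ Random Walks on Small World Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add random edges to the 2-dimensional torus of side $2n+1$, joining vertices at distance $d>1$ with probability proportional to $d^{-r}$, so that each vertex gains one edge on average. Dyer, Galanis, Goldberg, Jerrum and Vigoda proved that the lazy random walk on this graph has mixing time $\Theta(\log n)$ if $r<2$, $O((\log n)^4)$ if $r=2$, and $n^{\Omega(1)}$ if $r>2$. We give a short proof of their theorem. A single first-moment estimate, obtained by comparison with an auxiliary percolation, controls the conductance of connected sets for all $r\leq 2$. Applied at each scale separately, it also improves the bound at $r=2$ to $O((\log n\log\log n)^2)$.
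\end{abstract}

\section{Introduction}

Small-world networks are sparse graphs in which any two vertices are joined by a short path. In Kleinberg's model~\cite{Kleinberg}, the short paths come from random long-range edges laid over a 2-dimensional grid, an edge of length $d$ being chosen with probability proportional to $d^{-r}$. Kleinberg showed that decentralised routing takes polylogarithmic time only at $r=2$.

Dyer, Galanis, Goldberg, Jerrum and Vigoda~\cite{DGGJV} asked how the exponent $r$ affects the random walk. Their model $\Gc_{n,r}$ is an undirected version of Kleinberg's on the torus of side $2n+1$, with independent long-range edges, normalised so that the expected number at each vertex is one (see Section~\ref{sec:prelim}). They found that the mixing time $\Tmix$ also changes at $r=2$.

\begin{theorem}[\cite{DGGJV}]\label{thm:main}
Fix $r\geq 0$ and let $G\sim\Gc_{n,r}$. With probability $1-O(1/n)$, the lazy random walk on $G$ has
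\[
\Tmix=\begin{cases}
\Theta(\log n)&\mbox{if } r<2,\\
O((\log n)^4)&\mbox{if } r=2,\\
n^{\Omega(1)}&\mbox{if } r>2.
\end{cases}
\]
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. We quote two general facts about Markov chains, both also used in~\cite{DGGJV}: the upper bound of Fountoulakis and Reed, and the bottleneck lower bound. Every property of the random graph is proved from scratch, with no tail bounds beyond those of Markov and Chebyshev. A short additional calculation gives the following, which as far as we know is new.

\begin{theorem}\label{thm:sharper}
Let $G\sim\Gc_{n,2}$. With probability $1-O(1/n)$, the lazy random walk on $G$ has $\Tmix=O((\log n\log\log n)^2)$.
\end{theorem}

This is within a factor $(\log\log n)^2$ of the order $(\log n)^2$ conjectured in~\cite{DGGJV}.

\subsection{Related works}

Fountoulakis and Reed~\cite{FR}, refining work of Lov\'asz and Kannan~\cite{LK}, bounded the mixing time in terms of the conductance of connected sets. Addario-Berry and Lei~\cite{AL} applied this to the Newman--Watts small world, counting connected sets by means of a Galton--Watson tree.

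The upper bounds in~\cite{DGGJV} build on~\cite{AL}. There are too many connected sets for a direct union bound, so the torus is cut into boxes, connected unions of boxes are counted by branching-process domination, and other sets are approximated by such unions. To survive the approximation, the expansion estimate must be strengthened: to a robust form of edge expansion for $r<2$, and to vertex expansion, with larger boxes, for $r=2$. Degree sums are then bounded separately in each case, at $r=2$ by Harris' inequality. Our Lemma~\ref{lem:key} replaces these steps, apart from a crude union bound over very small sets when $r<2$.

The closest precedent for Lemma~\ref{lem:key} is due to Krivelevich, Reichman and Samotij~\cite[Theorem~3]{KRS}, who showed that large connected sets expand when a connected graph is perturbed by \emph{uniform} random edges. We take from them the idea of recording a set together with the few random edges that join up its components in the underlying graph. They count these objects by an explicit encoding. We instead adapt the classical argument that counts lattice animals by viewing them as possible percolation clusters (see Kesten~\cite{Kesten} or Grimmett~\cite[Section~4.2]{Grimmett}). This needs no enumeration and allows unequal edge probabilities.

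The remaining steps are streamlined versions of arguments in~\cite{DGGJV}: the estimates of the expected boundary of a set, the use of planar isoperimetry for small sets, the summation over scales, and the lower bounds. For $r>2$ we cut the torus in half, as Benjamini, Berger and Yadin~\cite{BBY} do for the cycle.

Recently, Baran, Hermon, \v{S}arkovi\'c, Sly and Sousi~\cite{BHSSS} proved that the mixing time has order $\log n$ at the critical exponent in every dimension at least three. Their proof uses transience of the lattice and does not cover dimension two.

\subsection{Outline}

Let $q>0$ be small. We weight a set $S$ by a factor $1+q$ for every edge inside it and a factor $q^2$ for every edge leaving it, so that a large bottleneck has enormous weight. In Section~\ref{sec:connected} we show that the expected total weight of the relevant connected sets is at most the number of vertices. The reason is that the contribution of $S$ is at most the probability that $S$ is a \emph{component} of another random graph, in which a few torus edges and most long-range edges have been deleted. Markov's inequality then excludes all large bottlenecks at once.

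Section~\ref{sec:rl2} takes $q$ to be a constant to handle $r<2$, and Section~\ref{sec:req2} takes $q$ of order $1/\log n$ to handle $r=2$. The lower bounds are in Section~\ref{sec:lower}. Theorem~\ref{thm:main} is the combination of Corollaries~\ref{cor:rl2} and~\ref{cor:req2} with Lemmas~\ref{lem:lowerpoly} and~\ref{lem:lowerlog}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r\geq0$ is fixed, $n$ is sufficiently large, and implicit constants may depend on $r$.

\subsection{Definitions}

Put $m=2n+1$ and $N=m^2$. The torus is the 4-regular nearest-neighbour graph on $V=\mathbb{Z}_m^2$, which we identify with $\{-n,\dots,n\}^2$. We write $\dist$ for its graph distance. A \emph{long pair} is a pair $e=\{u,v\}$ with $\dist(u,v)\geq2$. The graph $G=(V,E)\sim\Gc_{n,r}$ contains all torus edges, and contains each long pair independently, as a \emph{long-range edge}, with probability
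\[
p_e=\frac{\dist(u,v)^{-r}}{Z},\qquad\mbox{where } Z=\sum_{w:\,\dist(0,w)\geq2}\dist(0,w)^{-r}.
\]
Sums and products indexed by $e$ always range over long pairs. By the choice of $Z$,
\begin{equation}\label{eq:rows}
\sum_{e\ni v}p_e=1\quad\mbox{for every } v\in V.
\end{equation}

For $S\subseteq V$, let $E(S)$ be the set of edges of $G$ inside $S$, let $\partial S$ be the set of edges of $G$ between $S$ and $V\setminus S$, and let $\partial^*S$ be the set of torus edges in $\partial S$. The \emph{volume} of $S$ is its degree sum, $\vol(S)=2|E(S)|+|\partial S|\geq4|S|$. The expected number of long-range edges leaving $S$ is
\[
\mu(S)=\sum_{e:\,|e\cap S|=1}p_e.
\]
A nonempty set is \emph{connected} if it induces a connected subgraph of $G$.

\subsection{The lazy random walk and conductance}

At each step the lazy random walk stays put with probability $1/2$, and otherwise moves to a uniformly random neighbour. Its stationary distribution is $\pi(S)=\vol(S)/(2|E|)$. The mixing time $\Tmix$ is the first time at which, from every starting vertex, the law of the walk is within total variation distance $1/4$ of $\pi$.

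The \emph{conductance} of a nonempty set is $\Phi(S)=|\partial S|/\vol(S)$. For each integer $j\geq1$, let $S_j$ be a set of least conductance among the connected sets with $2^{-j-1}\leq\pi(S)\leq2^{-j}$. Indices for which there is no such set are omitted; in particular, $j\leq\log_2(2|E|)$. The following two results hold for the lazy walk on any finite connected graph with at least one edge.

\begin{theorem}[\cite{FR}; see also \cite{AL}]\label{thm:FR}
There is an absolute constant $C$ such that
\[
\Tmix\leq C\Big(\log(2|E|)+\sum_j\Phi(S_j)^{-2}\Big).
\]
\end{theorem}

\begin{theorem}[{\cite[Section~7.2]{LP}}]\label{thm:bottleneck}
If $0<\pi(S)\leq1/2$, then $\Tmix\geq1/(2\Phi(S))$.
\end{theorem}

The logarithmic term in Theorem~\ref{thm:FR} accounts for the omitted indices, which are usually assigned conductance~$1$. Since $2^{-j}|E|\leq\vol(S_j)\leq2^{1-j}|E|$, summing a geometric series gives
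\begin{equation}\label{eq:geometric}
\sum_{j:\,\vol(S_j)\leq K}\vol(S_j)\leq4K\quad\mbox{for every } K>0.
\end{equation}

\subsection{The normalising factor and the number of edges}

The torus has diameter $2n$. The number of vertices at distance $k\geq1$ from a given vertex is at most $4k$, with equality for $k\leq n$. Hence
\begin{equation}\label{eq:Z}
4\sum_{k=2}^{n}k^{1-r}\leq Z\leq4\sum_{k=2}^{2n}k^{1-r},
\qquad\mbox{so}\qquad
Z=\begin{cases}
\Theta(n^{2-r})&\mbox{if } r<2,\\
\Theta(\log n)&\mbox{if } r=2,\\
\Theta(1)&\mbox{if } r>2.
\end{cases}
\end{equation}
There are $2N$ torus edges. The number of long-range edges has mean $N/2$ and variance at most $N/2$, so Chebyshev's inequality gives
\begin{equation}\label{eq:edges}
\Pr(|E|\leq3N)\geq1-2/N.
\end{equation}

\section{The conductance of connected sets in the small-world network}\label{sec:connected}

All our upper bounds rest on the following lemma.

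\begin{lemma}\label{lem:key}
Let $0<q\leq1/10$, where $q$ may depend on $n$. With probability at least $1-1/N$, every connected set $S$ with $\mu(S)\geq10q|S|$ satisfies
\begin{equation}\label{eq:dichotomy}
\vol(S)\leq\frac{16\log N}{q}\qquad\mbox{or}\qquad\Phi(S)\geq\frac{q}{18\log(1/q)}.
\end{equation}
\end{lemma}

We prove Lemma~\ref{lem:key} in Section~\ref{sec:keyproof}. For Theorem~\ref{thm:main}, one value of $q$ is enough.

\begin{corollary}\label{cor:key}
Let $q=N(2n)^{-r}/(50Z)$. With probability at least $1-3/N$, every connected set $S$ with $\pi(S)\leq1/2$ satisfies~\eqref{eq:dichotomy}.
\end{corollary}

\begin{proof}
Every long pair has $p_e\geq(2n)^{-r}/Z=50q/N$. Each vertex lies in $N-5$ long pairs, so \eqref{eq:rows} shows that $q\leq1/10$. If $|E|\leq3N$ and $\pi(S)\leq1/2$, then $4|S|\leq\vol(S)\leq3N$. Thus each vertex of $S$ forms a long pair with at least $N/4-4\geq N/5$ vertices outside $S$, and $\mu(S)\geq10q|S|$. Now apply Lemma~\ref{lem:key} and~\eqref{eq:edges}.
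\end{proof}

\subsection{Counting skeletons by percolation}

The following notion, essentially from~\cite{KRS}, refers only to the torus and involves no randomness.

\begin{definition}
A \emph{skeleton} is a pair $(S,F)$, where $\emptyset\neq S\subsetneq V$ and $F$ is a set of at most $\min\{|S|,|\partial^*S|\}$ long pairs inside $S$, such that $F$ and the torus edges inside $S$ together form a connected graph on $S$. We write $p(F)=\prod_{e\in F}p_e=\Pr(F\subseteq E)$.
\end{definition}

Every connected set $S\neq V$ has a skeleton $(S,F)$ with $F\subseteq E$. Indeed, suppose that $S$ induces $k$ components in the torus. Some torus edge leaves each of them, and this edge lies in $\partial^*S$, so $k\leq\min\{|S|,|\partial^*S|\}$. As $S$ is connected in $G$, the components can be joined by $k-1$ long-range edges of $G$.

\begin{lemma}\label{lem:count}
For every $q\in(0,1)$,
\[
\sum_{\mathrm{skeletons}\ (S,F)}p(F)\,(1-q)^{3|S|}\,q^{2|\partial^*S|}\leq N.
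\]
\end{lemma}

\begin{proof}
Let $H$ be the random graph on $V$ that contains each torus edge with probability $1-q$ and each long pair $e$ with probability $qp_e$, all independently. Let $A_{S,F}$ be the event that the edges of $H$ meeting $S$ are exactly the torus edges inside $S$ and the pairs in $F$. On this event, $S$ is a component of $H$ and $F$ is the set of long pairs in that component. So at most $N$ of the events occur simultaneously, and $\sum_{(S,F)}\Pr(A_{S,F})\leq N$.

There are at most $2|S|$ torus edges inside $S$, so
\[
\Pr(A_{S,F})\geq(1-q)^{2|S|}\,q^{|\partial^*S|}\,q^{|F|}p(F)\prod_{e:\,e\cap S\neq\emptyset}(1-qp_e).
\]
By convexity $1-qp_e\geq(1-q)^{p_e}$, so by~\eqref{eq:rows} the last product is at least $(1-q)^{|S|}$. Since $|F|\leq|\partial^*S|$, the lemma follows.
\end{proof}

\subsection{A first-moment bound -- Proof of Lemma~\ref{lem:key}}\label{sec:keyproof}

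\begin{proof}[Proof of Lemma~\ref{lem:key}]
Define the weight of a set $S$ in $G$ by
\[
W(S)=(1+q)^{|E(S)|}\,q^{2|\partial S|}.
\]
Fix a skeleton $(S,F)$ with $\mu(S)\geq10q|S|$ and condition on $F\subseteq E$. The torus and $F$ supply at most $3|S|$ edges inside $S$, and the other long pairs remain independent. Hence
\begin{align*}
\E[W(S)\mid F\subseteq E]
&\leq(1+q)^{3|S|}\,q^{2|\partial^*S|}\prod_{e\subseteq S}(1+qp_e)\prod_{e:\,|e\cap S|=1}\big(1-(1-q^2)p_e\big)\\
&\leq q^{2|\partial^*S|}\exp\big(4q|S|-0.99\,\mu(S)\big)\\
&\leq q^{2|\partial^*S|}(1-q)^{3|S|}.
\end{align*}
The second line uses $1+x\leq\exp(x)$ and~\eqref{eq:rows}. The third uses $\mu(S)\geq10q|S|$ and $\exp(-5q)\leq(1-q)^3$, which holds for $q\leq1/10$.

Let $X$ be the sum of $W(S)$ over all connected sets $S$ with $\mu(S)\geq10q|S|$. Since $\mu(V)=0$, each of these sets is proper, and so has a skeleton with $F\subseteq E$. By Lemma~\ref{lem:count},
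\[
\E[X]\leq\sum_{(S,F):\,\mu(S)\geq10q|S|}p(F)\,\E[W(S)\mid F\subseteq E]\leq N.
\]
By Markov's inequality, with probability at least $1-1/N$ every term of $X$ satisfies $W(S)\leq N^2$. Taking logarithms and using $\log(1+q)\geq q/2$ gives $|E(S)|\leq(4/q)\big(\log N+|\partial S|\log(1/q)\big)$. Therefore
\[
\vol(S)=2|E(S)|+|\partial S|\leq\frac{8\log N}{q}+\frac{9\log(1/q)}{q}\,|\partial S|.
\]
One of the two terms on the right is at least $\vol(S)/2$, which is~\eqref{eq:dichotomy}.
\end{proof}

\section{Upper bound on the mixing time for $r<2$}\label{sec:rl2}

For $r<2$, Corollary~\ref{cor:key} leaves only sets of volume $O(\log n)$. For these, the torus edges provide enough boundary.

\begin{lemma}\label{lem:small}
Let $r<2$. There is a constant $A$ such that, with probability at least $1-2/N$, every nonempty set $S$ with $|S|\leq(\log n)^2$ satisfies $\Phi(S)^{-2}\leq A\,\vol(S)$.
\end{lemma}

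\begin{proof}
Let $M=\lceil10/(2-r)\rceil$ and $1\leq s\leq(\log n)^2$. We have $p_e\leq1/Z$, and $s^2/Z\leq n^{-(2-r)/2}$ by~\eqref{eq:Z}. So the probability that some set of $s$ vertices contains at least $Ms$ long-range edges is at most
\[
N^s(s^2/Z)^{Ms}\leq(Nn^{-5})^s\leq N^{-s}.
\]
Summing over $s$, with probability at least $1-2/N$ all the sets in question have $|E(S)|\leq(M+2)|S|$.

Since $|S|<m$, every row or column of the torus that meets $S$ contains an edge of $\partial^*S$. So $S$ meets at most $|\partial S|$ rows and at most $|\partial S|$ columns, whence $|S|\leq|\partial S|^2$. It follows that $\vol(S)\leq(2M+4)|S|+|\partial S|\leq(2M+5)|\partial S|^2$, which is the claim with $A=2M+5$.
\end{proof}

\begin{corollary}\label{cor:rl2}
Let $r<2$. With probability $1-O(1/n^2)$, we have $\Tmix=O(\log n)$.
\end{corollary}

\begin{proof}
Assume the conclusions of Corollary~\ref{cor:key} and Lemma~\ref{lem:small}. By~\eqref{eq:Z}, $q=\Theta(1)$, so $K:=16(\log N)/q=O(\log n)$. The sum in Theorem~\ref{thm:FR} has $O(\log n)$ terms. Each term with $\vol(S_j)>K$ is $O(1)$ by~\eqref{eq:dichotomy}. The other terms add up to at most $4AK$, by Lemma~\ref{lem:small} and~\eqref{eq:geometric}.
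\end{proof}

\section{Upper bound on the mixing time for $r=2$}\label{sec:req2}

For $r=2$, all we need to know about a small set is that at least one edge leaves it.

\begin{corollary}\label{cor:req2}
Let $r=2$. With probability $1-O(1/n^2)$, we have $\Tmix=O((\log n)^4)$.
\end{corollary}

\begin{proof}
Assume the conclusion of Corollary~\ref{cor:key}. Now $q=\Theta(1/\log n)$, so $K:=16(\log N)/q=O((\log n)^2)$. In Theorem~\ref{thm:FR}, each of the $O(\log n)$ terms with $\vol(S_j)>K$ is $O((\log n\log\log n)^2)$ by~\eqref{eq:dichotomy}. For the other terms, $|\partial S_j|\geq1$ gives $\Phi(S_j)^{-2}\leq K\,\vol(S_j)$, so by~\eqref{eq:geometric} they add up to at most $4K^2=O((\log n)^4)$.
\end{proof}

\subsection{A sharper bound -- Proof of Theorem~\ref{thm:sharper}}

This subsection is not needed for Theorem~\ref{thm:main}. As observed in~\cite{DGGJV}, at $r=2$ smaller sets admit a better lower bound on $\mu(S)/|S|$. We exploit this by letting $q$ depend on the scale.

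\begin{proof}[Proof of Theorem~\ref{thm:sharper}]
Let $u\in S\subseteq V$, and list the vertices forming a long pair with $u$ as $v_1,\dots,v_{N-5}$, in order of distance from $u$. Let $k=\dist(u,v_i)$. At most $i+4\leq5i$ vertices are at distance less than $k$ from $u$. They include the vertices $u+(a,b)$ with $0\leq a,b<k/2$, of which there are at least $k^2/4$. So $k^2\leq20i$, that is, $p_{\{u,v_i\}}\geq1/(20iZ)$. At most $|S|-1$ of the $v_i$ lie in $S$, so summing over $u\in S$ gives
\[
\mu(S)\geq\frac{|S|}{20Z}\sum_{i=|S|}^{N-5}\frac1i\geq\frac{|S|}{20Z}\log\frac{N-4}{|S|}.
\]

For $1\leq j\leq\log_2(6N)$, put $q_j=j/(1000Z)$, which is at most $1/10$ by~\eqref{eq:Z}. With probability $1-O((\log n)/N)$, we have $|E|\leq3N$ and the conclusion of Lemma~\ref{lem:key} holds for every $q_j$. Then $|S_j|\leq\vol(S_j)/4\leq\frac32\,2^{-j}N$, so
\[
\frac{N-4}{|S_j|}\geq\frac58\,2^j\geq\Big(\frac54\Big)^j\geq\exp(j/5).
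\]
Hence $\mu(S_j)\geq10q_j|S_j|$, and~\eqref{eq:dichotomy} shows that for each $j$,
\[
\vol(S_j)=O\Big(\frac{(\log n)^2}{j}\Big)\qquad\mbox{or}\qquad\Phi(S_j)^{-2}=O\Big(\frac{(\log n\log\log n)^2}{j^2}\Big).
\]
Indices of the second kind contribute $O((\log n\log\log n)^2)$ to the sum in Theorem~\ref{thm:FR}. For an index of the first kind, $\vol(S_j)\geq2^{-j}N$ forces $j\geq\log n$, so in fact $\vol(S_j)=O(\log n)$. By $|\partial S_j|\geq1$ and~\eqref{eq:geometric}, these indices contribute $O((\log n)^2)$.
\end{proof}

\section{Lower bounds on the mixing time}\label{sec:lower}

\subsection{Lower bounds for $r>2$}

Half of the torus is a bottleneck. This gives the same explicit bounds as in~\cite{DGGJV}.

\begin{lemma}\label{lem:lowerpoly}
Let $r>2$. With probability $1-O(1/n)$, the mixing time is $\Omega(n^{r-2})$ if $r<3$, $\Omega(n/\log n)$ if $r=3$, and $\Omega(n)$ if $r>3$.
\end{lemma}

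\begin{proof}
Let $S=\{(x,y)\in V:1\leq x\leq n\}$ and $D=\sum_{k=1}^{2n}k^{2-r}$. For a displacement $w\in V$, at most $m\,\dist(0,w)$ vertices $u\in S$ have $u+w\notin S$. Therefore
\begin{equation}\label{eq:strip}
\E|\partial S|\leq2m+\sum_{k=2}^{2n}4k\cdot mk\cdot\frac{k^{-r}}{Z}\leq B,\qquad\mbox{where } B:=2m+\frac{4mD}{Z}.
\end{equation}
As a sum of independent indicators, $|\partial S|$ has variance at most $B$. By Chebyshev's inequality, $|\partial S|\leq2B$ with probability at least $1-1/B=1-O(1/n)$.

The sets $S$ and $V\setminus S$ have the same boundary, both have volume at least $4nm$, and one of them has stationary measure at most $1/2$. Theorem~\ref{thm:bottleneck} and~\eqref{eq:Z} now give $\Tmix\geq nm/B=\Omega(n/D)$. In the three cases, $D$ is $O(n^{3-r})$, $O(\log n)$ and $O(1)$ respectively.
\end{proof}

\subsection{Lower bound for $r\leq2$ via path counting}

\begin{lemma}\label{lem:lowerlog}
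For every $r\geq0$, with probability $1-O(1/n)$, we have $\Tmix>\lfloor\log_5n\rfloor$.
\end{lemma}

\begin{proof}
Let $t=\lfloor\log_5n\rfloor$, and let $U$ be the set of vertices within $t$ steps of the origin in $G$. The edge probabilities at each vertex sum to $5$, so the expected number of self-avoiding paths of length $k$ from the origin is at most $5^k$. Thus $\E|U|\leq2\cdot5^t\leq2n$. By Markov's inequality and~\eqref{eq:edges}, with probability $1-O(1/n)$ we have $|U|\leq N/4$ and $|E|\leq3N$. In that case $\pi(V\setminus U)\geq3N/(6N)=1/2$, whereas the walk started at the origin stays in $U$ up to time $t$.
\end{proof}

\section{Discussion}

Lemma~\ref{lem:key} uses very little about the model. Its proof needs only that the underlying graph is connected with maximum degree at most four, and that the added edges are independent with expected degree at most one at each vertex.

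The order of the mixing time at $r=2$ remains open: it lies between $\log n$ and $(\log n\log\log n)^2$. The calculation~\eqref{eq:strip} is valid at $r=2$ and shows that half of the torus typically has conductance $O(1/\log n)$. So Theorem~\ref{thm:FR} cannot give a bound of smaller order than $(\log n)^2$. If the answer is $\log n$, as it is in higher dimensions~\cite{BHSSS}, a different method will be needed to prove it.

\end{document}
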